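\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\divo}{div}

\begin{document}
\title{On self-adaptive critical variable exponent flows:\\ well-posedness and the sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In variable exponent image restoration the exponent should equal $1$ on the edges of the image and be larger elsewhere. The edges are unknown, so an adaptive flow has to compute its exponent from its own solution. The energy space then depends on the unknown, and an arbitrarily small change of the exponent can make the energy infinite. The existing theory of flows that reach the critical value $1$ treats prescribed exponents. Here we treat the coupled vectorial problem, in every dimension, on Lipschitz domains and for discontinuous images. If $(p-1)^\theta$ depends on the image in a Lipschitz way for some $\theta<1/2$, there is a unique global strong solution, and it is a Lipschitz function of the initial datum. This includes all smooth monotone edge detectors. For every $\theta\geq1/2$ uniqueness can fail. The proof rests on a monotonicity inequality between subdifferentials of energies with different exponents, and on a gain of integrability whose size does not decay as $p\to1$. We also prove uniqueness in the class of weak solutions of Prasath and Vorotnikov, and show that flows with spatially $C^{1,1}$ exponents create no new edges.
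\end{abstract}

\section{Conventions}

Let $\cP$ be a rule that assigns an exponent $\cP(t,u):\overline\Omega\to[1,\infty)$ to a time $t$ and an image $u:\Omega\to\R^N$. Our subject is the problem
\be\label{main}\left\{
\begin{array}{l}
\partial_tu=\divo\big[|\nabla u|^{p(t,x)-2}\nabla u\big]+f(t,x,u),\\
p(t,\cdot)=\cP(t,u(t)),\\
\partial u/\partial\nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0.
\end{array}\right.\ee
A model rule is $\cP(u)=1+(1-|\nabla G*u|^2)_+^3$, where $G$ is a Gaussian. If $\cP$ does not depend on $u$, then \eqref{main} is the critical flow of Prasath and Vorotnikov \cite{PV}. The main result is Theorem \ref{T:main}. It is complemented by Corollary \ref{C:weak} on weak solutions and Theorem \ref{T:edges} on edges.

$\Omega\subset\R^n$ is a bounded Lipschitz domain, $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Matrices carry the Frobenius norm, and a dot denotes the corresponding scalar product.

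$H=L^2(\Omega)^N$ has scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Subdifferentials are taken in $H$. We put $\cB_M=\{u\in H:|u|\leq M\}$.

For $u\in BV(\Omega)^N$ we write $Du=\nabla u\,dx+D^su$.

An \emph{exponent class} $\cE$ consists of all $p:\overline\Omega\to[1,p_+]$ with $|p(x)-p(y)|\leq\Lambda|x-y|^\alpha$, for given $p_+,\Lambda<\infty$ and $\alpha\in(0,1]$. We set $\beta=\alpha/2$.

Exponents are compared in the metrics
\[d_\theta(p,q)=\sup_\Omega\big|(p-1)^\theta-(q-1)^\theta\big|,\qquad0<\theta\leq1.\]
On $\cE$ one has $d_{\theta'}\leq Cd_\theta$ for $\theta\leq\theta'$. In particular $|p-q|\leq Cd_\theta(p,q)$.

$\rho_h$ is a standard even mollifier supported in $B_h(0)$.

\section{The functional framework}

In this section $M$ and $\cE$ are fixed and $p,q\in\cE$. The constants $c,C>0$ depend only on $\Omega,N,M,\cE$ and on the parameters $\theta,\kappa$ in the statements. They never depend on a lower bound for $p-1$.

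\subsection{Preliminaries}

Let $\phi_p(s)=s^p/p$. If $u\in H\cap BV(\Omega)^N$ and $D^su$ is concentrated on $\{p=1\}$, put
\[\mu_u=\phi_{p(x)}(|\nabla u|)\,dx+|D^su|,\qquad\Psi_p(u)=\mu_u(\Omega).\]
For all other $u\in H$ put $\Psi_p(u)=+\infty$. This is the energy used in \cite{PV}; it goes back to \cite{HHL,HHLT}. We write $E_p(u)=1+\Psi_p(u)$, so that $|Du|(\Omega)\leq CE_p(u)$. Comparison with the zero function gives
\be\label{ER}\Psi_p(u)\leq(\xi,u)\leq C\|\xi\|\qquad\text{for }u\in\cB_M,\ \xi\in\partial\Psi_p(u).\ee

We need three elementary facts about numbers $p,q\in[1,p_+]$ and $s,r\geq0$. First,
\be\label{el1}-1\leq\partial_p\phi_p(s)=\int_0^st^{p-1}\log t\,dt\leq\phi_p(s)\log(e+s).\ee
Second, as long as $|p-q|\log(e+s)$ stays bounded,
\be\label{el2}(e+s)^q\leq C(e+s)^p,\qquad|\phi_q(s)-\phi_p(s)|\leq C|p-q|(e+s)^p\log(e+s).\ee
Third, estimating $\phi_p''$ on the upper half of the interval between $r$ and $s$,
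\be\label{el3}\Delta_p(s,r):=\phi_p(s)+\phi_p(r)-2\phi_p\Big(\frac{s+r}2\Big)\geq c(p-1)\max(s,r)^{p-2}(s-r)^2.\ee

\begin{lemma}\label{L:lsc}
$\Psi_p$ is convex, and it does not increase when $u$ is composed with the nearest point projection onto a ball of $\R^N$. If $p_k\to p$ uniformly and $u_k\to u$ in $H$, then $\Psi_p(u)\leq\liminf\Psi_{p_k}(u_k)$.
\end{lemma}

\begin{proof}
Composition with a $1$-Lipschitz map does not increase the measure $|Du|$. For $\lambda\geq1$ let
\be\label{trunc}\Psi_p^\lambda(u)=\int_\Omega\int_0^{|\nabla u|}\min(t,\lambda)^{p-1}\,dt\,dx+\int_\Omega\lambda^{p-1}\,d|D^su|\ee
on $BV$, and $+\infty$ elsewhere. This functional is convex. It is lower semicontinuous by Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, since its integrand and recession function are continuous and of linear growth. It increases to $\Psi_p$ as $\lambda\to\infty$, and $|\Psi^\lambda_p(u)-\Psi_q^\lambda(u)|\leq C_\lambda d_1(p,q)(1+|Du|(\Omega))$. The remaining claims follow.
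\end{proof}

\subsection{Smoothing and higher integrability}

Mollification in these spaces is studied in \cite{HHL}. We need a version with a rate, valid up to the boundary.

\begin{lemma}\label{L:jensen}
Let $u\in\cB_M$, $\Psi_p(u)<\infty$, $h\leq1$, $B_h(y)\subset\Omega$, $x\in\Omega$ and $|x-y|\leq Ch$. Then
\[\phi_{p(x)}\big(|\nabla(\rho_h*u)(y)|\big)\leq(1+Ch^\beta)\,(\rho_h*\mu_u)(y)+Ch^\beta.\]
\end{lemma}

\begin{proof}
Let $s=|\nabla(\rho_h*u)(y)|$ and $q=\inf_{B_h(y)}p$. Since $s\leq C/h$ and $|p(x)-q|\leq Ch^\alpha$, \eqref{el2} gives $\phi_{p(x)}(s)\leq(1+Ch^\beta)\phi_q(s)+Ch^\beta$. Next,
\[\phi_q(s)\leq\rho_h*\big(\phi_q(|\nabla u|)\,dx+|D^su|\big)(y).\]
This is clear if $q=1$. If $q>1$, the ball carries no singular part, and it is Jensen's inequality. Finally, $\phi_q\leq\phi_{p(\cdot)}+Ch^\alpha$ on the ball by \eqref{el1}.
\end{proof}

There are $X\in C_c^\infty(\R^n)^n$ and $h_0\in(0,1)$ such that $B_h(x+hX(x))\subset\Omega$ for $x\in\overline\Omega$ and $0<h\leq h_0$. To obtain $X$, glue long inward vertical vectors of the Lipschitz charts by a partition of unity. Taking $h_0$ small, we may assume that $x\mapsto x+hX(x)$ is a diffeomorphism with differential $I+O(h)$. Define
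\[S_hu(x)=(\rho_h*u)(x+hX(x)),\qquad0<h\leq h_0.\]
The operators $S_h$ take values in $C^\infty(\overline\Omega)^N$ and preserve $\cB_M$. They are uniformly bounded on $H$ and converge strongly to the identity.

\begin{lemma}\label{L:smooth}
If $u\in\cB_M$ and $E=E_p(u)<\infty$, then
\begin{gather*}
|\nabla S_hu|\leq C/h,\qquad\|S_hu-u\|^2\leq ChE,\\
\Psi_p(S_hu)\leq\Psi_p(u)+Ch^\beta E,\qquad\int_\Omega|\nabla S_hu|^p\,dx\leq\int_\Omega p\,d\mu_u+Ch^\beta E.
\end{gather*}
Moreover, $\nabla S_hu\to\nabla u$ a.e.\ in $\{p>1\}$ as $h\to0$.
\end{lemma}

\begin{proof}
The first bound is immediate. The segments $x+t(X(x)+z)$, $0<t\leq h$, $|z|<1$, lie in $\Omega$. Integration along them gives $\|S_hu-u\|_{L^1}\leq Ch|Du|(\Omega)$, and the second bound follows because $u$ is bounded. For the third, note that $|\nabla S_hu(x)|\leq(1+Ch)|\nabla(\rho_h*u)(y)|$ with $y=x+hX(x)$, apply Lemma \ref{L:jensen} and integrate in $x$. For the fourth, multiply by $p(x)$ before integrating. The convergence holds at the Lebesgue points of $\nabla u$ in the open set $\Omega\cap\{p>1\}$.
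\end{proof}

\begin{theorem}\label{T:hi}
Let $u\in\cB_M$, $\xi\in\partial\Psi_p(u)$, $R\geq e+\|\xi\|$, $h\leq h_0$ and $W=e+|\nabla S_hu|$. Then
\be\label{hi}\int_\Omega(p-1)\,W^{p+\beta/2}\,dx\leq CR^2,\ee
and for every $\kappa>0$ and $j\in\{1,2\}$
\be\label{logm}\int_\Omega(p-1)^\kappa\,W^p\log^jW\,dx\leq CE_p(u)\log^jR.\ee
\end{theorem}

\begin{proof}
1. The function $u$ minimizes $J=\Psi_p-(\xi,\cdot)$. By \eqref{ER} and Lemma \ref{L:smooth},
\be\label{almost}J(S_hu)\leq\min J+CR^2h^\beta.\ee
For $\lambda$ larger than a constant $\lambda_0$, choose $h'=C/\lambda\leq h_0$ so that $|\nabla S_{k}u|\leq\lambda/2$ for all $k\in[h',h_0]$. If the set $\{|\nabla S_hu|>\lambda\}$ is nonempty, then $h<h'$, and \eqref{almost} gives
\[\int_\Omega\Delta_p(|\nabla S_hu|,|\nabla S_{h'}u|)\leq J(S_hu)+J(S_{h'}u)-2J\Big(\frac{S_hu+S_{h'}u}2\Big)\leq CR^2\lambda^{-\beta}.\]
Hence, by \eqref{el3},
\[\int_{\{|\nabla S_hu|>\lambda\}}(p-1)|\nabla S_hu|^p\,dx\leq CR^2\lambda^{-\beta}.\]
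Multiplying by $\lambda^{\beta/2}$ and summing over $\lambda=2^i\lambda_0$, we get \eqref{hi}.

2. Put $a=p-1$. At points where $aW^{\beta/6}\leq R$ and $a>0$ we have $\log W\leq C(\log R+|\log a|)$, so $a^\kappa\log^jW\leq C\log^jR$. As $\int W^p\leq CE_p(u)$, these points contribute at most the right-hand side of \eqref{logm}. At points where $aW^{\beta/6}>R$ we have $R^2\leq CaW^{\beta/3}$, so
\[a^\kappa\log^jW\leq CW^{\beta/6}\leq CR^{-2}aW^{\beta/2}.\]
By \eqref{hi} these points contribute at most $C$.
\end{proof}

\begin{remark}
By Fatou's lemma, \eqref{hi} also holds with $\nabla u$ in place of $\nabla S_hu$. Estimates of Meyers type for variable exponents go back to Zhikov \cite{Zh} and assume $\inf p>1$. Here the gain $\alpha/4$ does not depend on $\inf p$. The idea of comparing a minimizer with inward shifts of itself in a Lipschitz domain is taken from Savar\'e \cite{Sa}.
\end{remark}

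\subsection{Dependence of the subdifferential on the exponent}

The next inequality is the core of the paper. Note that $\Psi_q(u)$ and $\Psi_p(v)$ may both be infinite in it.

\begin{theorem}\label{T:mono}
Let $0<\theta<1/2$, $u,v\in\cB_M$, $\xi\in\partial\Psi_p(u)$, $\eta\in\partial\Psi_q(v)$ and $R=e+\|\xi\|+\|\eta\|$. Then
\be\label{mono}(\xi-\eta,u-v)\geq-C\,d_\theta(p,q)^2\,R\log^2R.\ee
\end{theorem}

\begin{proof}
1. Let $\delta=d_\theta(p,q)$. If $\delta=0$, use monotonicity. If $\delta\log R>1$, use $|(\xi-\eta,u-v)|\leq CR$. So assume $0<\delta\log R\leq1$ and put
\be\label{hchoice}h=h_0(\delta/R)^{2/\beta},\qquad u_h=S_hu,\quad v_h=S_hv.\ee
By \eqref{ER} and Lemma \ref{L:smooth},
\be\label{hprop}R^2h^\beta+R\|u_h-u\|\leq C\delta^2,\qquad\log(e+|\nabla u_h|)\leq C\log(R/\delta)\leq C/\delta,\ee
and likewise for $v_h$. Let $m=(u_h+v_h)/2$. From \eqref{almost} we obtain
\begin{align*}
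\tfrac12(\xi,u_h-v_h)&\geq\Psi_p(u_h)-\Psi_p(m)-C\delta^2,\\
\tfrac12(\eta,v_h-u_h)&\geq\Psi_q(v_h)-\Psi_q(m)-C\delta^2.
\end{align*}
Write $s=|\nabla u_h|$, $r=|\nabla v_h|$, $a=p-1$, $b=q-1$. Adding the two inequalities, and using $|\nabla m|\leq(s+r)/2$ and \eqref{hprop}, we find
\be\label{I}(\xi-\eta,u-v)\geq\int_\Omega I\,dx-C\delta^2,\qquad I=\Delta_p(s,r)+\Delta_q(s,r)+\int_r^s(t^a-t^b)\,dt.\ee

2. We estimate $I$ pointwise. Put $z=\max(s,r)$, which we may assume positive, and let $\omega=\max(z^a,z^b)$ and $W=e+z$. The mean of $\log(z/t)$ over the interval between $r$ and $s$ is at most $1$. Therefore
\be\label{err}\Big|\int_r^s(t^a-t^b)\,dt\Big|\leq|a-b|\,\omega\,(1+|\log z|)\,|s-r|.\ee
By \eqref{hprop}, $|p-q|\log W$ is bounded, so \eqref{el2} gives
\[\omega z(1+|\log z|)^j\leq CW^{\min(p,q)}\log^jW,\qquad j=1,2.\]
The definition of $d_\theta$ implies
\be\label{cases}|a-b|\leq C\delta a^{1-\theta}\ \text{ if }0<a/2\leq b\leq2a,\qquad|a-b|\leq C\delta^{1/\theta}\ \text{ otherwise}.\ee

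In the first case \eqref{el3} gives $\Delta_p+\Delta_q\geq ca\omega z^{-1}(s-r)^2$. By \eqref{err} and Young's inequality,
\[I\geq-C\frac{(a-b)^2}a\,\omega z(1+|\log z|)^2\geq-C\delta^2\min(a,b)^{1-2\theta}\,W^{\min(p,q)}\log^2W.\]
At each point $W$ equals $e+s$ or $e+r$. We can thus apply \eqref{logm} with $\kappa=1-2\theta$ to $u$ and to $v$, and these points contribute at least $-C\delta^2R\log^2R$ to \eqref{I}.

In the second case we discard $\Delta_p+\Delta_q\geq0$ and get
\[I\geq-C\delta^{1/\theta}\log(R/\delta)\,W^{\min(p,q)}\geq-C\delta^2\,W^{\min(p,q)}\log R,\]
because $1/\theta>2$. Since $\int W^{\min(p,q)}\leq CR$, the proof is complete.
\end{proof}

For existence we need a weak substitute for Kenmochi's condition \cite{Ke} on time-dependent convex functionals.

\begin{lemma}\label{L:transfer}
Let $0<\theta<1$, $u\in\cB_M$, $\xi\in\partial\Psi_p(u)$, $R\geq e+\|\xi\|$, $\delta\geq d_\theta(p,q)$ and $0<\delta\log R\leq1$. Then there is $\tilde u\in H$ with
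\[R\|\tilde u-u\|\leq C\delta^2,\qquad\Psi_q(\tilde u)\leq\Psi_p(u)+C\delta E_p(u)\log R.\]
\end{lemma}

\begin{proof}
Take $\tilde u=S_hu$ with $h$ as in \eqref{hchoice}, and put $W=e+|\nabla\tilde u|$. The bounds \eqref{hprop} and \eqref{cases} remain valid. By \eqref{el2},
\[\Psi_q(\tilde u)\leq\Psi_p(\tilde u)+C\int_\Omega\big(\delta(p-1)^{1-\theta}+\delta^{1/\theta}\big)W^p\log W\,dx.\]
Now use Lemma \ref{L:smooth}, \eqref{logm} and $\delta^{1/\theta}\log W\leq C\delta\log R$.
\end{proof}

\section{The self-adaptive critical vectorial flow}

The fidelity term is assumed measurable, with
\[|f(t,x,0)|\leq L_0,\qquad|f(t,x,v)-f(t,x,w)|\leq L_0|v-w|.\]
The usual choice $f=\lambda(u_0-u)$ with bounded $u_0$ qualifies.

\subsection{Strong solutions}

\begin{definition}
A rule $\cP:[0,T]\times L^\infty(\Omega)^N\to C(\overline\Omega)$ is \emph{$\theta$-admissible} if for every $M$ there are an exponent class $\cE$, a constant $L$ and $0\leq k\in L^2(0,T)$ such that $\cP(t,u)\in\cE$ and
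\be\label{adm}d_\theta\big(\cP(t,u),\cP(s,v)\big)\leq L\|u-v\|+\int_s^tk\ee
for all $u,v\in\cB_M$ and $0\leq s\leq t\leq T$. It is \emph{admissible} if this holds for some $\theta\in(0,1]$.
\end{definition}

\begin{definition}
A \emph{strong solution} of \eqref{main} is a bounded function $u\in W^{1,r}(0,T;H)$, for some $r>1$, such that $u(0)=u_0$ and
\be\label{incl}f(t,\cdot,u(t))-u'(t)\in\partial\Psi_{\cP(t,u(t))}(u(t))\quad\text{for a.e. }t.\ee
\end{definition}

For a fixed exponent $p(x)$ and $f=0$, \eqref{incl} is the inclusion that defines the semigroup solutions of \cite{PV}. If $\min p>1$, it is the usual weak formulation of the Neumann problem.

\begin{observation}\label{O:det}
Extend $u$ by zero and let $\mathcal Du=|\nabla G*u|^2$. Alternatively, let $\mathcal Du$ be the largest eigenvalue of the structure tensor $\tilde G*[(\nabla G*u)^\top\nabla G*u]$, where $\tilde G$ is another Gaussian. For $u,v$ in a bounded subset of $H$, the functions $\mathcal Du$ are uniformly bounded and uniformly Lipschitz, and
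\be\label{det}\|\mathcal Du-\mathcal Dv\|_\infty\leq C\|\nabla G*(u-v)\|_\infty\leq C\|u-v\|.\ee
Hence the \emph{detector rule} $\cP(u)=P(\mathcal Du)$ is $\theta$-admissible whenever $(P-1)^\theta$ is locally Lipschitz. Two cases are worth noting.

a) If $P>1$ is locally Lipschitz, every $\theta$ is allowed.

b) If $P:\R\to[1,\infty)$ is nonincreasing and $P''$ is Lipschitz, then $\theta=1/3$ is allowed, and $P$ may equal $1$ on a half-line. Indeed, $F=-P'$ is nonnegative with Lipschitz derivative, so $\sqrt F$ is Lipschitz by Glaeser's inequality $F'^2\leq2\|F''\|_\infty F$. Thus $F\geq F(s)/4$ on $[s,s+c\sqrt{F(s)}]$, and $P(s)-1\geq cF(s)^{3/2}$. This bounds the derivative of $(P-1)^{1/3}$.
\end{observation}

\begin{theorem}\label{T:main}
Let $u_0\in(L^\infty\cap H^{s_0})(\Omega)^N$ for some $s_0>0$; for instance, let $u_0\in(L^\infty\cap BV)(\Omega)^N$.

{\rm i)} If $\cP$ is $\theta$-admissible with $\theta<1$, then \eqref{main} has a strong solution on $[0,T]$. It satisfies $\int_0^Tt^{1-\sigma}\|u'\|^2\,dt<\infty$ for some $\sigma>0$.

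{\rm ii)} If $\theta<1/2$, the strong solution is unique. Moreover, let $v$ be the solution for another such datum $v_0$ and another $\theta$-admissible rule $\tilde\cP$. Then
\be\label{stab}\max_{[0,T]}\|u-v\|\leq C\Big(\|u_0-v_0\|+\sup_td_\theta\big(\cP(t,v(t)),\tilde\cP(t,v(t))\big)\Big),\ee
where $C$ depends on $u_0,v_0$ only through their norms in $L^\infty\cap H^{s_0}$, and on the rules only through their admissibility data.

{\rm iii)} For every $\theta\in[1/2,1]$ there is a problem \eqref{main} with a $\theta$-admissible rule and two different strong solutions. One can take $n=N=1$, $f=0$ and $u_0\in BV(\Omega)$.
\end{theorem}

\begin{remark}
Exponents that depend on the image were proposed in \cite{BCMW}; see also \cite{BCESV}. The model of \cite{CLR} computes the exponent once, from the datum. For prescribed critical exponents, \cite{PV} proves existence of weak solutions under weaker hypotheses on $p$ and $u_0$ than ours, and obtains uniqueness for semigroup solutions with $p=p(x)$.

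Existence for stationary problems with solution-dependent exponents above $1$ is studied in \cite{CO,DKKM}. The closest evolutionary result that we know is \cite{AS}. It gives existence and uniqueness for a scalar equation on a smooth domain, with an exponent that is constant in space and stays in a compact subset of $(1,2)$. Theorem \ref{T:main} does for critical exponents what \cite{CLMC} does for nondegenerate image-dependent diffusivities.

Convergence of flows as a constant exponent tends to $1$ is covered, without a rate, by \cite{To}. Rates for equi-H\"older scalar viscosity solutions with constant exponents are given in \cite{KL}. Square roots of the diffusivity are familiar from the continuous dependence theory of scalar degenerate equations \cite{CG}. That theory relies on order preservation, which is not available for systems.
\end{remark}

\begin{remark}
The threshold $1/2$ is sharp within the class \eqref{adm}. The rule in iii) is not a detector rule, and we do not decide uniqueness for detectors with quadratic contact, such as $P(s)=1+(1-s)_+^2$.
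\end{remark}

\subsection{Digression: a symmetric test operator}

Fractional regularity of the datum has to be propagated before anything is known about the behaviour of the exponent in time. The operator $S_h$ is not symmetric and is not suited to this. For $h\leq h_0$ put $\varrho=h^{1/(2p_++2)}$. Choose a cutoff $0\leq\zeta\leq1$ that vanishes within distance $2\varrho$ of $\partial\Omega$, equals $1$ at distance more than $5\varrho$, and satisfies $|\nabla^j\zeta|\leq C\varrho^{-j}$ for $j=1,2$. With $K=\rho_h*$, define
\[\cN_hu=\zeta\,(I-K)(\zeta u).\]
By the Fourier transform, $0\leq I-K\leq2I$. So $\cN_h$ is symmetric and nonnegative, and $\|(I-K)(\zeta u)\|^2\leq2(\cN_hu,u)$. Consequently, for $u\in\cB_M$,
\be\label{Napprox}\|u-K(\zeta u)\|^2\leq C\varrho+4(\cN_hu,u),\qquad|\nabla K(\zeta u)|\leq C/h.\ee

\begin{lemma}\label{L:N}
Let $0<\gamma\leq\min\{\beta,1/(2p_++2)\}$, $p\in\cE$, $u\in\cB_M$ and $\xi\in\partial\Psi_p(u)$. Then
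\[(\xi,\cN_hu)\geq-Ch^\gamma E_p(u),\qquad\|\cN_hu\|_{L^1}\leq Ch^\gamma E_p(u).\]
\end{lemma}

\begin{proof}
Write $E=E_p(u)$. The second bound follows from $\|(I-K)w\|_{L^1}\leq h|Dw|(\R^n)$ and $h/\varrho\leq\varrho$. For the first, let $v=u-\cN_hu$. Then $Dv=(1-\zeta^2)Du+(\zeta^2\nabla Ku+\mathsf r)\,dx$, where
\[\mathsf r=(K-I)(\zeta u)\otimes\nabla\zeta+\zeta(K-I)(u\otimes\nabla\zeta)+\zeta\big[K(\zeta Du)-\zeta K(Du)\big].\]
Each of the three terms is bounded by $C/\varrho$ pointwise and by $Ch\varrho^{-2}E$ in $L^1$. For the pointwise bound on the last one, integrate by parts against the kernel $\rho_h(x-y)(\zeta(y)-\zeta(x))$. Hence $\varrho^{-p_+}\int|\mathsf r|^p\leq Ch\varrho^{-2p_+-1}E=C\varrho E$.

We now use $\phi_p(s+t)\leq(1+C\varrho)\phi_p(s)+C\varrho^{-p_+}t^p$, the convexity of $\phi_p$, and Lemma \ref{L:jensen} with $y=x$. They give
\[\Psi_p(v)\leq\int(1-\zeta^2)\,d\mu_u+\int\zeta^2\,K\mu_u\,dx+Ch^\gamma E\leq\Psi_p(u)+Ch^\gamma E,\]
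because $|K(\zeta^2)-\zeta^2|\leq Ch/\varrho$. Finally, $(\xi,u-v)\geq\Psi_p(u)-\Psi_p(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}
1. \emph{The scheme.} Let $\tau=T/J$ with a large integer $J$, $t_j=j\tau$ and $u^0=u_0$. Given $u^{j-1}$, put
\[p_j=\cP(t_{j-1},u^{j-1}),\qquad g^j=\frac1\tau\int_{t_{j-1}}^{t_j}f(t,\cdot,u^{j-1})\,dt,\]
and let $u^j$ be the minimizer of
\be\label{scheme}v\mapsto\Psi_{p_j}(v)+\frac1{2\tau}\|v-u^{j-1}-\tau g^j\|^2.\ee
Then $\xi^j:=g^j-(u^j-u^{j-1})/\tau\in\partial\Psi_{p_j}(u^j)$. The projection property in Lemma \ref{L:lsc} gives $\|u^j\|_\infty\leq(1+L_0\tau)\|u^{j-1}\|_\infty+L_0\tau$. So all $u^j$ lie in one set $\cB_M$, and we fix $\cE,L,k$ for this $M$. Constants below do not depend on $\tau$, $j$ or $h$. Put
\[E_j=E_{p_j}(u^j),\qquad k_j=\frac1\tau\int_{t_{j-1}}^{t_j}k,\qquad R_j=e+\|\xi^j\|+k_j.\]
By \eqref{ER}, $\tau E_j\leq C\tau+\frac12\|u^{j-1}\|^2-\frac12\|u^j\|^2$. Hence $\sum_j\tau E_j\leq C$.

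2. \emph{Fractional regularity.} Fix $\gamma\leq s_0$ as in Lemma \ref{L:N}. Since $\cN_h$ is symmetric and nonnegative,
\[(\cN_hu^j,u^j)-(\cN_hu^{j-1},u^{j-1})\leq2\tau(g^j-\xi^j,\cN_hu^j)\leq C\tau h^\gamma E_j.\]
Also $\|\cN_hu_0\|\leq\|\zeta^2(I-K)u_0\|+Ch/\varrho\leq Ch^\gamma$. Summation and \eqref{Napprox} show that for all $j\geq0$ and $h\leq h_0$ there is a smooth $w_h^j\in\cB_M$ with
\be\label{frac}\|u^j-w_h^j\|^2\leq Ch^\gamma,\qquad|\nabla w^j_h|\leq C/h.\ee
We use $w^j_h$ in the subgradient inequality for $\xi^j$, and $w_h^{j-1}$ as a competitor in \eqref{scheme}. This gives
\[E_j\leq Ch^{-p_+}+CR_jh^{\gamma/2},\qquad\tau^2\|\xi^j\|^2\leq C(\tau h^{-p_+}+h^\gamma+\tau^2).\]
Take $h=h_0R_j^{-1/(2p_+)}$ in the first inequality and $h=h_0(\tau/T)^{1/(2p_+)}$ in the second. Recalling that $\tau k_j\leq C\sqrt\tau$, we obtain, with $\sigma=\gamma/(4p_+)$,
\be\label{sub}E_j\leq CR_j^{1-\sigma},\qquad\tau R_j\leq C\tau^\sigma.\ee

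3. \emph{The time derivative.} By \eqref{adm}, $d_\theta(p_j,p_{j+1})\leq\delta_j:=C\tau R_j$. By \eqref{sub}, $\delta_j\log R_j\leq1$ for small $\tau$. Lemma \ref{L:transfer} and \eqref{sub} provide $\tilde u$ with
\[\|\tilde u-u^j\|\leq C\tau,\qquad E_{p_{j+1}}(\tilde u)\leq E_j+C\tau R_j^{2-\sigma}\log R_j.\]
On the other hand,
\[E_{j+1}-E_{p_{j+1}}(\tilde u)\leq(\xi^{j+1},u^{j+1}-\tilde u)\leq-\tau\|\xi^{j+1}\|^2+C\tau\|\xi^{j+1}\|.\]
Together with Young's inequality, these give
\[E_{j+1}+\frac\tau2R_{j+1}^2\leq E_j+\frac\tau{16}R_j^2+C\tau(1+k_{j+1}^2),\qquad1\leq j<J.\]
Multiply by $t_j^{1-\sigma}$ and sum by parts. Since $t_j^{1-\sigma}\geq\frac12t_{j+1}^{1-\sigma}$ and $t_j^{1-\sigma}-t_{j-1}^{1-\sigma}\leq\tau t_j^{-\sigma}$, we find
\[\frac14\sum_{j=2}^J\tau t_j^{1-\sigma}R_j^2\leq\sum_{j=1}^J\tau t_j^{-\sigma}E_j+\frac1{16}\sum_{j=1}^J\tau t_j^{1-\sigma}R_j^2+C.\]
By \eqref{sub} and Young's inequality,
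\[t_j^{-\sigma}E_j\leq\tfrac1{16}t_j^{1-\sigma}R_j^2+Ct_j^{-(1+\sigma^2)/(1+\sigma)},\qquad\tau t_1^{1-\sigma}R_1^2\leq C.\]
The power $t^{-(1+\sigma^2)/(1+\sigma)}$ is integrable. Therefore
\be\label{time}\sum_{j=1}^J\tau t_j^{1-\sigma}R_j^2\leq C.\ee

4. \emph{The limit.} Let $u_\tau$ be the piecewise affine interpolant of the $u^j$, and let $\bar u_\tau,p_\tau,\xi_\tau$ be the piecewise constant interpolants. By \eqref{time} and H\"older's inequality, $u_\tau'$ is bounded in $L^r(0,T;H)$ for a fixed $r\in(1,2/(2-\sigma))$. By \eqref{frac}, the values of $u_\tau$ lie in one compact subset of $H$. Along a subsequence, $u_\tau$ and $\bar u_\tau$ therefore converge in $H$, uniformly in $t$, to some $u\in W^{1,r}(0,T;H)$. Then $p_\tau\to p:=\cP(\cdot,u)$ uniformly, and $\xi_\tau\rightharpoonup\xi:=f(\cdot,u)-u'$ in $L^r(0,T;H)$.

For $v\in C^1(\overline\Omega)^N$, integrate $\Psi_{p_\tau}(v)\geq\Psi_{p_\tau}(\bar u_\tau)+(\xi_\tau,v-\bar u_\tau)$ over an arbitrary time interval. Lemma \ref{L:lsc} and Fatou's lemma allow us to pass to the limit. As $C^1(\overline\Omega)$ is separable, for a.e.\ $t$ we get
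\[\Psi_{p(t)}(v)\geq\Psi_{p(t)}(u(t))+(\xi(t),v-u(t))\quad\text{for all }v\in C^1(\overline\Omega)^N.\]
Lemma \ref{L:smooth} extends this to bounded $v$, and projection onto large balls extends it to all $v\in H$. The weighted bound on $u'$ follows from \eqref{time}. This proves i).

5. \emph{Uniqueness and stability.} Let $u,v$ be any two strong solutions, with exponents $p(t),q(t)$. Theorem \ref{T:mono} gives
\[\frac12\frac d{dt}\|u-v\|^2\leq L_0\|u-v\|^2+C\,d_\theta(p(t),q(t))^2\,R\log^2R,\]
where $R\leq C+\|u'\|+\|v'\|$. Since $R\in L^r(0,T)$ for some $r>1$, the weight $R\log^2R$ is integrable. Moreover,
\[d_\theta(p(t),q(t))\leq L\|u-v\|+d_\theta\big(\cP(t,v(t)),\tilde\cP(t,v(t))\big).\]
Gr\"onwall's lemma yields \eqref{stab}, and in particular uniqueness. So $u$ and $v$ are the solutions constructed above, and \eqref{time} controls the constant. This proves ii). It also shows that the scheme \eqref{scheme} converges without extraction of a subsequence.

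6. \emph{Two explicit solutions.} For iii) it suffices to treat $\theta=1/2$. Let $\Omega=(-2,2)$ and let $T$ be small. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi\not\equiv0$ and $|\psi''|\leq1/10$. Put
\[m=e^{-1/t},\qquad\omega=m/t^3,\qquad r=\sqrt{x^2+m^2},\qquad r_1=\sqrt{1+m^2},\]
so that $m'=t\omega$. For $|x|\leq1$ and $i\in\{0,1\}$ define
\[\Phi_i=3x^2+r-r_1+(1-x^2)\int_0^t\omega+i\,m\,\psi(x/m).\]
With $\tilde\psi(y)=\psi(y)-y\psi'(y)$, differentiation gives
\begin{gather*}
\partial_t\Phi_i=(1-x^2)\,\omega\,\Gamma_i,\qquad\Gamma_i=1+\frac{tm}{rr_1(r+r_1)}+i\,\frac{t\,\tilde\psi(x/m)}{1-x^2}=1+O(t),\\
W_i:=\partial_x^2\Phi_i=6-2\int_0^t\omega+\frac{m^2}{r^3}+\frac im\,\psi''(x/m).
\end{gather*}
Thus $W_i\geq5$ everywhere, and $1/4\leq mW_i\leq2$ for $|x|\leq m$. Define
\[\begin{array}{llll}
U_i=\partial_x\Phi_i,&z_i=1+\partial_t\Phi_i,&a_i=\log z_i/\log W_i&\text{for }|x|<1,\\
U_i=(10-t)\,\mathrm{sign}\,x,&z_i=2-|x|,&a_i=0&\text{for }|x|\geq1.
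\end{array}\]
For $t>0$ the function $z_i(t,\cdot)$ is Lipschitz, vanishes at $\pm2$, and $\partial_tU_i=\partial_xz_i$. On $(-1,1)$ we have $a_i>0$ and $z_i=(\partial_xU_i)^{a_i}$. On the critical set $\{|x|\geq1\}$ we have $|z_i|\leq1$, and $DU_i$ consists there of upward jumps at $\pm1$, where $z_i=1$. By pointwise convexity, every $v$ of finite energy satisfies
\[\Psi_{1+a_i}(v)-\Psi_{1+a_i}(U_i)\geq\int_\Omega z_i\,d(Dv-DU_i)=-(\partial_tU_i,v-U_i).\]
Hence $-\partial_tU_i\in\partial\Psi_{1+a_i}(U_i)$. The formulas above also give
\begin{gather*}
|\partial_x\Gamma_i|\leq Cm/r^2,\qquad|\partial_x\log W_i|\leq C/m,\\
|\partial_t\Gamma_i|+|\partial_t\log W_i|+|(\log\omega)'|\leq Ct^{-2}.
\end{gather*}
In particular $\|\partial_tU_i\|\leq C+C\omega m^{-1/2}\leq C$. Both $U_i$ are bounded, and as $t\to0$ they tend in $H$ to the same $BV$ function, equal to $6x+\mathrm{sign}\,x$ on $(-1,1)$.

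7. \emph{A rule that generates both.} From Step 6,
\[0\leq a_i\leq C\omega,\qquad|\partial_xa_i|\leq C\omega/m,\qquad|\partial_ta_i|\leq Ct^{-2}a_i.\]
So the functions $\sqrt{a_i}$, extended by zero at $t=0$, are uniformly $\frac14$-H\"older in $x$ and uniformly Lipschitz in $t$. They coincide for $|x|\geq m$. For $|x|\leq m$ we have $\log z_i=\omega(1+O(t))$ and $\log W_i=t^{-1}+O(1)$, whence $\sqrt{a_i}=\sqrt m\,(t^{-1}+O(1))$. Since $\|U_1-U_0\|=\sqrt m\,\|\psi'\|_{L^2}>0$, there is $L$ with
\[|\sqrt{a_1}-\sqrt{a_0}|\leq L\|U_1(t)-U_0(t)\|.\]
Define $\sqrt{\cP(t,u)-1}$, at each $x$, as the number nearest to $\sqrt{a_1}$ in the closed interval with centre $\sqrt{a_0}$ and radius $L\|u-U_0(t)\|$. This number lies between $\sqrt{a_0}$ and $\sqrt{a_1}$, and it is a Lipschitz function of $\sqrt{a_0}$, $\sqrt{a_1}$ and the radius. Hence $\cP$ is $\frac12$-admissible. As $\cP(t,U_i(t))=1+a_i$, both $U_0$ and $U_1$ solve \eqref{main}.
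\end{proof}

\begin{remark}
In view of Step 5, the example also shows that \eqref{mono} is false for $\theta=1/2$.
\end{remark}

\subsection{Weak solutions}

Let $p$ be continuous on $\overline Q$ and put $Y=Q\cap\{p=1\}$. We list the properties of a weak solution $(u,Z)$ in the sense of \cite[Definition 3.1]{PV} that will be used. The function $u$ is weakly continuous in time with values in $H$. Its spatial gradient $Du$ is a finite measure on $Q$, with a density in $L^{p(\cdot)}$ outside $Y$. The flux $Z$ lies in $L^{p_+'}(Q)$, satisfies $|Z|\leq1$ on $Y$, and $\partial_tu=\divo Z+f$ holds weakly with the no-flux condition. Finally, shrinking the open set in their variational inequality to $Y$ gives
\begin{multline}\label{weak}
\frac12\|u(t)-w(t)\|^2+\int_0^t(w'-f(\cdot,u),u-w)+|Du|(Y\cap Q_t)\\
+\int_{Q_t\setminus Y}|\nabla w|^{p-2}\nabla w\cdot\nabla u\leq\frac12\|u_0-w(0)\|^2+\int_{Q_t}|\nabla w|^p
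\end{multline}
for all $w\in W^{1,1}(0,T;C^1(\overline\Omega)^N)$. By a \emph{weak solution} we mean one for which the variational inequality holds for every final time $t\leq T$, as it does for the solutions constructed in \cite{PV}. Weak solutions are not assumed to be bounded.

\begin{proposition}\label{P:ws}
Let $v$ be a strong solution for an admissible rule, and let $p(t)=\cP(t,v(t))$. Every weak solution $u$ with the same $p$, $f$ and $u_0$ equals $v$.
\end{proposition}

\begin{proof}
By slicing, $|Du|=|Du(s)|\otimes ds$, and $\Psi_{p(s)}(u(s))<\infty$ for a.e.\ $s$. By \eqref{ER}, $E_{p(s)}(v(s))$ is integrable in $s$. Take $w=S_hv$ in \eqref{weak}, let $h\to0$ and use Lemma \ref{L:smooth}. The integrands over $Q_t\setminus Y$ converge a.e. They are equi-integrable, being bounded by $\epsilon|\nabla w|^p+\epsilon^{1-p}|\nabla u|^p$ for every $\epsilon>0$. With $Y_s=\{x\in\Omega:p(s,x)=1\}$, we obtain
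\begin{gather*}
\frac12\|u(t)-v(t)\|^2+\int_0^t\big[(v'-f(\cdot,u),u-v)+F\big]\,ds\leq0,\\
F=|Du(s)|(Y_s)-|Dv(s)|(Y_s)+\int_{\Omega\setminus Y_s}|\nabla v|^{p-2}\nabla v\cdot(\nabla u-\nabla v)\,dx.
\end{gather*}
By convexity on $Y_s$, differentiability outside $Y_s$, and \eqref{incl},
\[F\geq\lim_{\lambda\downarrow0}\frac{\Psi_p(v+\lambda(u-v))-\Psi_p(v)}\lambda\geq(f(\cdot,v)-v',u-v).\]
Thus $\|u(t)-v(t)\|^2\leq2L_0\int_0^t\|u-v\|^2$, and $u=v$.
\end{proof}

\begin{corollary}\label{C:weak}
Let $u_0$ be as in Theorem \ref{T:main}. Suppose that $\cP$ is either

{\rm a)} independent of $u$ and $\theta$-admissible with $\theta<1$, or

{\rm b)} a detector rule with values in $[1,2]$, with $(P-1)^\theta$ locally Lipschitz for some $\theta<1/2$.

\noindent Then every weak solution with $p(t)=\cP(t,u(t))$ coincides with the strong solution given by Theorem \ref{T:main}.
\end{corollary}

\begin{proof}
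Case a) is Proposition \ref{P:ws}. In case b), test the equation with translates of the derivatives of $G$. By \eqref{det},
\[d_\theta(p(t),p(s))\leq C\int_s^t\big(1+\|Z\|_{L^1(\Omega)}\big),\]
and the integrand lies in $L^2(0,T)$ because $p_+\leq2$. So $p$, regarded as a prescribed exponent, is $\theta$-admissible. By a), $u$ is a strong solution, and Theorem \ref{T:main} ii) applies.
\end{proof}

\subsection{Edges}

Let $\Sigma(t)$ be the set of points of $\Omega$ that have no neighbourhood on which $u(t)$ is Lipschitz. It contains all jumps of $u(t)$.

\begin{theorem}\label{T:edges}
Let $f=0$ and let $u$ be a strong solution for an admissible rule. Assume that its exponent has bounded spatial derivatives $\nabla p$ and $\nabla^2p$. Then
\[\Sigma(t)\subset\Sigma(s)\cap\{p(t,\cdot)=1\}\qquad\text{for }0\leq s<t\leq T.\]
\end{theorem}

The hypothesis holds for $\cP(u)=P(|\nabla G*u|^2)$ with $P$ as in Observation \ref{O:det} b), and for the vectorial total variation flow $p\equiv1$. The proof uses Bernstein's method, which was applied to scalar total variation denoising in \cite{Po}. For gradient regularity of bounded solutions with constant $p>1$, see \cite{BDGLS}.

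\begin{proof}
1. Let $B\Subset\Omega$ be a ball and $\mathcal C=[t_1,t_2]\times\overline B$ with $t_1<t_2$. We claim that $u(t_2)$ is locally Lipschitz in $B$ in each of the following cases:

(A) $p>1$ on $\mathcal C$;

(B) $p<3/2$ on $\mathcal C$, and $u(t_1)$ is Lipschitz near $\overline B$.

\noindent The theorem follows from the claim. Indeed, (A) gives $\Sigma(t)\subset\{p(t,\cdot)=1\}$ for $t>0$. Let $p(t,x)=1$ and $x\notin\Sigma(s)$. If $p(\cdot,x)<3/2$ on $[s,t]$, use (B). Otherwise let $t_1\in(s,t)$ be the last time at which $p(t_1,x)=5/4$. Then $x\notin\Sigma(t_1)$, and (B) applies on $[t_1,t]$.

2. By mollification, choose smooth $p_\epsilon\geq1+\epsilon$ that converge uniformly to $p$, with two spatial derivatives uniformly bounded on $\mathcal C$. Let $\chi$ be smooth, with $\chi(\ell)=\ell$ for $\ell\leq1/\epsilon$, $\chi$ constant for large $\ell$, $0\leq\chi'\leq1$ and $|\chi''|\leq1$. Let $v=v_\epsilon$ solve the Neumann problem
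\begin{gather*}
\partial_tv=\divo(e^g\nabla v),\qquad v(t_1)=S_\epsilon u(t_1),\\
g=(p_\epsilon-2)\chi(\ell),\qquad\ell=\log w,\qquad w=\sqrt{\epsilon^2+|\nabla v|^2}.
\end{gather*}
This is the gradient flow of a convex functional $\Psi_{\epsilon,t}$. Its flux is Lipschitz and strongly monotone, so the solution exists, and truncation gives $|v|\leq\|u\|_\infty$.

We use the classical interior regularity of such systems: if a uniformly parabolic system has a smooth flux of this radial form and a bounded right-hand side, then its weak solutions have locally H\"older continuous spatial gradients \cite[Chapters VIII, IX]{DiB}. Extending $v$ as a constant in time for $t<t_1$ only produces a bounded right-hand side. So $\nabla v$ is continuous on $\mathcal C$. By Schauder theory, $v$ is smooth in $\Omega$ for $t>t_1$.

Next we show that $v_\epsilon(t_2)\to u(t_2)$ in $H$ along a subsequence. For $y=S_hu$, convexity gives
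\[\tfrac12\|v-y\|^2\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\big[\Psi_{\epsilon,t}(y)-\Psi_{\epsilon,t}(v)-(y',v-y)\big]\,dt.\]
As $\epsilon\to0$ we have $\Psi_{\epsilon,t}(y)\to\Psi_{p(t)}(y)$. The modulus of the flux increases with $|\nabla v|$, so $\Psi_{\epsilon,t}\geq(1-o(1))\Psi^\lambda_{p(t)}-o(1)$ for each of the functionals \eqref{trunc}. Let $v_\epsilon\rightharpoonup\bar v$ in $L^2(t_1,t_2;H)$ along a subsequence. Letting $\epsilon\to0$, then $\lambda\to\infty$, and then $h\to0$, we obtain
\[\limsup_{\epsilon\to0}\tfrac12\|v_\epsilon(t_2)-u(t_2)\|^2\leq\int_{t_1}^{t_2}\big[\Psi_p(u)-\Psi_p(\bar v)-(u',\bar v-u)\big]\,dt\leq0\]
by \eqref{incl}. It remains to bound $w(t_2,\cdot)$ locally in $B$, uniformly in $\epsilon$.

3. Put
\begin{gather*}
\Pi=w^{-2}(\nabla v)^\top\nabla v,\qquad\mathcal H=|\nabla^2v|/w,\\
A=I+(p_\epsilon-2)\chi'(\ell)\,\Pi,\qquad\mathcal L=e^{-g}\partial_t-A\cdot\nabla^2.
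\end{gather*}
On $\mathcal C$ we have $a_0I\leq A\leq CI$, where $a_0=\min\{1,\min_{\mathcal C}p_\epsilon-1\}\geq\epsilon$. Differentiating $\partial_tv=e^g(\Delta v+\nabla v\nabla g)$ and multiplying by $\nabla v/w^2$, we find
\begin{multline*}
e^{-g}\partial_t\ell=\Delta\ell+2|\nabla\ell|^2-\mathcal H^2+\nabla g\cdot\nabla\ell+\Pi\cdot\nabla^2g\\
+w^{-2}(\nabla v\nabla g)\cdot(\Delta v+\nabla v\nabla g).
\end{multline*}
Where $\ell\geq1$ we have $|\nabla\ell|\leq\mathcal H$, $|\nabla g|\leq C(|\nabla\ell|+\ell)$ and $\nabla^2g=(p_\epsilon-2)\chi'\nabla^2\ell+O(|\nabla\ell|^2+\ell)$. Hence, with $C$ independent of $\epsilon$,
\be\label{bern}\mathcal L\ell\leq-\tfrac12\mathcal H^2+C(|\nabla\ell|^2+\ell^2),\qquad\mathcal L|v|^2\leq Cw(\mathcal H+\ell)-a_0w^2.\ee

4. Fix $\zeta\in C_c^\infty(B)$ with $0\leq\zeta\leq1$. Let $\eta=t-t_1$ in case (A) and $\eta=1$ in case (B). Consider a positive maximum over $\mathcal C$ of
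\[\Theta=\zeta^4\,\eta\,w\,e^{\kappa|v|^2-t},\qquad\kappa=c_0a_0,\]
where $c_0>0$ is a small constant. If it is attained where $t=t_1$ or $\ell\leq1$, then $\Theta\leq C$. Otherwise $\nabla\log\Theta=0$ and $\mathcal L\log\Theta\geq0$ at that point. The first relation gives $|\nabla\ell|\leq C(\kappa w+\zeta^{-1})$. The second, with \eqref{bern} and Young's inequality, gives
\[0\leq(C\kappa^2-\kappa a_0)w^2+C(\zeta^{-2}+\ell^2)+e^{-g}(\eta'/\eta-1).\]
For small $c_0$ it follows that
\[\kappa^2w^2+e^{-g}\leq C(\zeta^{-2}+\ell^2)+e^{-g}\eta'/\eta.\]
In case (A), $\kappa$ is bounded below and $e^{-g}\leq w$, so $w\leq C(\zeta^{-1}+\eta^{-1})$. In case (B), $\eta'=0$ and the left-hand side is at least $c\sqrt w$. Indeed, $e^{-g}\geq\sqrt w$ if $\ell\leq1/\epsilon$, and $\kappa\geq c_0/\ell$ otherwise. Hence $w\leq C\zeta^{-4}$. In both cases $\Theta\leq C$ on $\mathcal C$, which proves the claim.
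\end{proof}

\begin{remark}
H\"older continuity of the exponent is not enough for Theorem \ref{T:edges}. In the construction of $U_0$ in Step 6 of the proof of Theorem \ref{T:main}, take $m=e^{-1/(T-t)}$ and $\omega=m/(T-t)^3$. Then $\Gamma_0=1+O(T-t)$, and the same verification applies. The resulting solution is smooth near $x=0$ for $t<T$ and has a jump there at $t=T$.
\end{remark}

\end{document}
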